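# Free Langevin equation with non-Lipschitz conjugate variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong stationary solutions of the free Langevin equation were constructed by Shlyakhtenko (*Anal. PDE* **2** (2009)) for analytic conjugate variables and by Dabrowski (*Ann. Inst. H. Poincaré Probab. Stat.* **50** (2014)) for Lipschitz ones. We find the sharp regularity thresholds in one variable. For general laws, a modulus of continuity of the conjugate variable guarantees a strong solution if and only if it satisfies Osgood's condition. In particular, finite free Fisher information does not suffice. If the density is a positive multiple $h$ of the semicircle density, the noise does regularize. A pathwise unique strong solution then exists whenever the conjugate variable is continuous and $h$ has modulus $o((\log\frac1r)^{-1/2})$. This fails when $o$ is replaced by $O$.

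## 1 Introduction

This paper studies the free Langevin equation
$$
dX_t=-\tfrac12\xi(X_t)\,dt+dS_t,\qquad X_0\sim\mu,\qquad \xi(x)=2\,{\rm p.v.}\!\int\frac{\mu(dy)}{x-y}.\tag{1.1}
$$
Here $S$ is a free Brownian motion, $\mu$ is a compactly supported probability measure on $\mathbb R$ with bounded density, and $\xi$ is Voiculescu's conjugate variable [15]. The free Fisher information of $\mu$ is $\int\xi^2d\mu$. A solution is *strong* if $X_t\in\mathcal N_t:=W^*(X_0,S_s:s\le t)$ for all $t$.

Biane and Speicher [1, 2] solved free stochastic differential equations (SDEs) with operator Lipschitz drift. Later well-posedness results [8, 10, 16] also assume local Lipschitz conditions. Shlyakhtenko [12] used strong stationary solutions of the several-variable form of (1.1) to bound microstates free entropy dimension from below. He treated analytic coefficients, and identified solvability for rougher ones as the main obstacle to going further. Dabrowski [4] reached Lipschitz conjugate variables, as a step toward finite Fisher information, and his solutions were used in [6] to exclude Cartan subalgebras.

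In [5] Dabrowski constructed stationary solutions for merely integrable conjugate variables, but in an algebra that may be larger than $\mathcal N_t$. For derivations coming from group cocycles, he related strong solvability to conservativity of a Markov chain. **For (1.1) it has remained open whether finite free Fisher information, or even a Hölder continuous conjugate variable, gives a strong solution.** The lack of a non-Lipschitz theory is also pointed out in [7].

The classical analogy suggests a positive answer. With ordinary Brownian noise, every bounded measurable drift gives a unique strong solution [13, 17], although drifts of negative regularity need not [9]. The free picture turns out to be different. With $\sigma$ the semicircle law on $[-2,2]$, we prove the following.

- *If $\mu=h\sigma$, where $h>0$ has modulus of continuity $o((\log\frac1r)^{-1/2})$, and $\xi$ is continuous, then (1.1) has a pathwise unique strong solution (Theorem 4.1). The drift need not be Hölder continuous.*
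- *A modulus $\omega$ of $\xi$ guarantees a strong solution for all $\mu$ if and only if $\int_{0+}dr/\omega(r)=\infty$ (Theorem 5.1). Thus a conjugate variable that is Hölder of every order below one can give weak solutions but no strong one.*
- *The first result is sharp: it fails for some $h$ with $\frac12\le h\le\frac32$ such that both $h$ and $\xi$ have modulus $C(\log\frac1r)^{-1/2}$ (Theorem 5.2).*

We measure the part of $X_t$ that its chaos expansion misses. This is the method of Veretennikov and Krylov [14], and it corresponds to the isometry condition in [4]. We show that the missing part is governed by a Schrödinger form on functions of two variables. An upper bound for this form provides a Lyapunov function, in the spirit of [3, 4]. A sequence of increasingly unstable states, each feeding the next, destroys strong solvability. A different multiscale construction is used for classical SDEs in [9].

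Section 2 contains the analytic estimates and Section 3 the criterion for strong solutions. The positive result is proved in Section 4 and the counterexamples in Section 5.

**Notations.** Functions are real, and *smooth* means the restriction of a $C^\infty$ function. A *modulus* is a continuous, increasing, concave function vanishing at $0$. We write $\partial f(x,y)=f[x,y]$ and $f[x,y,z]$ for divided differences. The norm and inner product of $L^2(\mu^{\otimes k})$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, with a subscript $\sigma$ when $\mu$ is replaced by $\sigma$. For a symmetric bilinear form, $Q(f)=Q(f,f)$. In particular $I(f)=\|f\|^2$ and ${\rm Var}(f)=\|f\|^2-(\int f\,d\mu)^2$. We put $Hg(x)={\rm p.v.}\int g(y)(x-y)^{-1}dy$. The positive constants $c,C$ may change from line to line.

## 2 The generator and a Schrödinger form

Set
$$
\partial_1F(x,y,z)=\frac{F(x,z)-F(y,z)}{x-y},\qquad \partial_2F(x,y,z)=\frac{F(x,y)-F(x,z)}{y-z},
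$$
$$
\mathcal E(f)=\|\partial f\|^2,\qquad \mathcal E_2(F)=\|\partial_1F\|^2+\|\partial_2F\|^2 .
$$
For smooth $F$ and $f$ let
$$
\partial^*F(x)={\rm p.v.}\!\int\frac{F(x,y)+F(y,x)}{x-y}\mu(dy),\qquad
Lf(x)=-\tfrac12\partial^*\partial f(x)={\rm p.v.}\!\int\frac{f(y)-f(x)}{(x-y)^2}\mu(dy).
$$
Truncated Hilbert transforms converge in $L^2$. Hence $\langle\partial^*F,g\rangle=\langle F,\partial g\rangle$ for every $g\in L^2(\mu)$ with $\mathcal E(g)<\infty$.

**Definition 2.1.** The measure $\mu$ is *admissible* if $\xi$ is continuous on $\mathbb R$ and $L$ is essentially self-adjoint in $L^2(\mu)$ on smooth functions.

In that case we keep the letter $L$ for the closure and put $P_t=e^{tL}$. Then
$$
\|f\|^2=\|P_tf\|^2+\int_0^t\mathcal E(P_sf)\,ds,\qquad f\in L^2(\mu).\tag{2.1}
$$

The Schrödinger form is
$$
\mathfrak m(F,F')=-\tfrac12\mathcal E_2(F,F')-\iint\partial\xi\cdot FF'\,d\mu\,d\mu .\tag{2.2}
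$$
For a symmetric weight $w(x,y)$ and a form $Q$ we also define
$$
Q_w(f)=\iint w\,(\partial f)^2d\mu\,d\mu,\qquad
\mathcal GQ(f)=2Q(f,Lf)+2\int Q(f[\cdot,z])\,\mu(dz).
$$

**Lemma 2.1.** *(i) If $\xi$ is Lipschitz on ${\rm supp}\,\mu$ and $F$ is smooth and symmetric, then*
$$
\mathfrak m(F)=\tfrac12\mathcal E_2(F)-\|\partial_1F-\partial_2F\|^2-\|\partial^*F\|^2.\tag{2.3}
$$
*(ii) If $w$ is symmetric, $w$ and $w\,\partial\xi$ are in $L^2$, and $\mathcal E_2(w)<\infty$, then for smooth $f$*
$$
\mathcal GQ_w(f)=\mathfrak m\big(w,(\partial f)^2\big).\tag{2.4}
$$

**Proof.** We use a one-variable version of the commutation relation in [4]. Let $\partial_1^*$ and $\partial_2^*$ be $\partial^*$ applied to the first two and to the last two of three variables. Let $F$ be smooth and symmetric. Partial fractions show that $(\partial_1^*\partial_2F+\partial_2^*\partial_1F)(x,z)$ is the principal value integral, with respect to $\mu(dy)$, of
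$$
\frac2{x-z}\Big(\frac{F(x,y)}{x-y}-\frac{F(z,y)}{z-y}\Big)+\frac{2F(x,z)}{(x-y)(z-y)} .
$$
Since
$$
\partial\xi(x,z)=-2\,{\rm p.v.}\!\int\frac{\mu(dy)}{(x-y)(z-y)},\tag{2.5}
$$
we obtain, almost everywhere,
$$
\partial\partial^*F=\partial\xi\cdot F+\partial_1^*\partial_2F+\partial_2^*\partial_1F.\tag{2.6}
$$
Pairing with $F$ gives $\|\partial^*F\|^2=\langle\partial\xi,F^2\rangle+2\langle\partial_1F,\partial_2F\rangle$, which is (i).

For (ii) take $F=\partial f$, so that $\partial_1F=\partial_2F=f[x,y,z]$. Let $L^{(2)}=L\otimes1+1\otimes L$. Then (2.6) reads $\partial Lf=L^{(2)}F-\frac12\partial\xi\cdot F$. Moreover $L^{(2)}F^2=2FL^{(2)}F+2\int f[x,y,z]^2\mu(dz)$. Therefore
$$
2F\,\partial Lf+2\int f[x,y,z]^2\mu(dz)=L^{(2)}F^2-\partial\xi\cdot F^2 .
$$
Integrating against $w$ gives (2.4). $\Box$

Next we consider $\mu=h\sigma$. Write $x=2\cos\theta$ with $\theta\in[0,\pi]$, so that $d\sigma=\frac2\pi\sin^2\theta\,d\theta$. Put
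$$
U_n=\frac{\sin(n+1)\theta}{\sin\theta}\quad(n\in\mathbb Z),\qquad e_0=1,\qquad e_p=2\cos p\theta=U_p-U_{p-2}\quad(p\ge1).
$$
The polynomials $U_n$, $n\ge0$, form an orthonormal basis of $L^2(\sigma)$. We recall that $e_pU_n=U_{n+p}+U_{n-p}$ for $p\ge1$, and that
$$
\partial U_n=\sum_{i+j=n-1}U_i\otimes U_j,\qquad \int\frac{U_n(y)}{z-y}\sigma(dy)=G(z)^{n+1},\qquad G(z)=\frac{z-\sqrt{z^2-4}}2 .\tag{2.7}
$$
On the closed upper half-plane, $G$ is $\frac12$-Hölder and $|G|\le1$. Also $G(2\cos\theta)=e^{-i\theta}$. Hence $\mathcal Tf(x)={\rm p.v.}\int f(y)(x-y)^{-1}\sigma(dy)$ sends $U_n$ to $\cos(n+1)\theta$, and it is an isometry from $L^2(\sigma)$ into $L^2(\frac2\pi d\theta)$.

By (2.7), $\partial_\sigma^*(U_i\otimes U_j)=U_{i+j+1}$, and $N:=\partial^*_\sigma\partial$ satisfies $NU_n=nU_n$. For $F=\sum F_{ij}U_i\otimes U_j$ let
$$
\|F\|_V^2=\sum(i+j+1)F_{ij}^2=\|F\|_\sigma^2+\|\partial_1F\|_\sigma^2+\|\partial_2F\|_\sigma^2 .
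$$
The space $V$ on which this norm is finite embeds compactly in $L^2$. We have $\|\partial_\sigma^*F\|_\sigma\le\|F\|_V$ and $\|\partial f\|_V=\|Nf\|_\sigma$.

For symmetric $F$,
$$
\partial^*F=h\,\partial_\sigma^*F-2K_hF,\qquad K_gF(x):={\rm p.v.}\!\int F(x,y)\,g[x,y]\,\sigma(dy).\tag{2.8}
$$
From (2.7),
$$
K_{e_p}(U_i\otimes U_j)=e_{p-1-j}\,U_i\quad\text{if }j<p,\qquad K_{e_p}(U_i\otimes U_j)=0\quad\text{if }j\ge p.\tag{2.9}
$$

**Lemma 2.2.** *(i) $\|K_{e_p}\partial f\|_\sigma\le C\|Nf\|_\sigma$ for all polynomials $f$, with $C$ independent of $p$.*

*(ii) Suppose that $h$ has a modulus $\omega$ with*
$$
\omega(r)\sqrt{\log(1/r)}\to0\qquad(r\to0).\tag{2.10}
$$
*Then there are polynomials $h_n$ with $\int h_nd\sigma=\int h\,d\sigma$, and numbers $\eta_n\to0$, such that $\|h-h_n\|_\infty\le\eta_n$ and $\|K_{h-h_n}F\|_\sigma\le\eta_n\|F\|_V$ for all polynomials $F$.*

**Proof.** (i) By (2.9),
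$$
K_{e_p}\partial U_n=\sum_{0\le j<\min(n,p)}U_{n+p-2-2j}+c_{n,p}U_{n-p},\qquad 0\le c_{n,p}\le\min(n,p).\tag{2.11}
$$
For $f=\sum f_nU_n$, the last term contributes at most $\sqrt2\|Nf\|_\sigma$. The polynomial $U_q$ occurs in the sum only if $n\ge\max(1,|q-p|)$. So the remaining contribution is controlled by Hardy's inequality $\sum_{k\ge1}(\sum_{n\ge k}|f_n|)^2\le4\sum n^2f_n^2$.

(ii) We start with two estimates. Let $F=\sum_{i<d}U_i\otimes f_i$. Then $K_gF=\sum_{i<d}U_i\,(g\mathcal Tf_i-\mathcal T(gf_i))$. Since $\sum_{i<d}U_i^2\le d/\sin^2\theta$, the isometry property of $\mathcal T$ gives
$$
\|K_gF\|_\sigma\le2\sqrt d\,\|g\|_\infty\|F\|_\sigma .\tag{2.12}
$$
Next let $F$ be any polynomial, let $f$ have degree at most $d$, and let $g$ be a combination of the $e_p$ with $p>4d$. By the Leibniz rule,
$$
\langle K_gF,f\rangle_\sigma=\langle\partial_\sigma^*F,fg\rangle_\sigma-\langle F,(1\otimes g)\partial f\rangle_\sigma .
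$$
Here $\|\partial f\|_\sigma\le\sqrt d\|f\|_\sigma$, and $(1\otimes g)\partial f$ involves only $U_i\otimes U_j$ with $j\ge d$. Thus
$$
|\langle K_gF,f\rangle_\sigma|\le2\|g\|_\infty\|F\|_V\|f\|_\sigma.\tag{2.13}
$$

For $k\ge2$ let $d_k=2^{2^k}$. Let $h_k$ be the de la Vallée Poussin mean of $h(2\cos\theta)$ that reproduces frequencies up to $d_k$ and has degree below $2d_k$. It has the same $\sigma$-integral as $h$. The difference $g_k=h_{k+1}-h_k$ has frequencies in $(d_k,2d_{k+1})$. By Jackson's theorem and (2.10), $h_k\to h$ uniformly and $\|g_k\|_\infty\le\epsilon_k2^{-k/2}$ with $\epsilon_k\to0$.

Let $a_j$ be the $V$-norm of the part of $F$ spanned by the $U_i\otimes U_{i'}$ with $2^j\le i+i'+1<2^{j+1}$. Write $F=F_k'+F_k''$, where $F_k'$ collects the parts with $j<2^{k+3}$. By Markov's inequality and $d_{k+3}=d_{k+1}^4$,
$$
\|K_{g_k}F_k''\|_\sigma\le\|g_k'\|_\infty\|F_k''\|_\sigma\le Cd_{k+1}^2d_{k+3}^{-1/2}\|g_k\|_\infty\|F\|_V=C\|g_k\|_\infty\|F\|_V .
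$$
By (2.13), the same bound holds for the orthogonal projection of $K_{g_k}F_k'$ onto degrees at most $d_k/4$. These bounds are summable in $k$.

The rest of $K_{g_k}F'_k$, call it $v_k$, is spanned by the $U_q$ with $d_k/4<q<2d_{k+3}$. These ranges have bounded overlap. Hence (2.12) and Hardy's inequality give
$$
\Big\|\sum_{k\ge n}v_k\Big\|_\sigma^2\le C\sum_{k\ge n}\epsilon_k^2\,2^{-k}\Big(\sum_{j<2^{k+3}}a_j\Big)^2\le C\sup_{k\ge n}\epsilon_k^2\;\|F\|_V^2 .
$$
Since $K_{h-h_n}F=\sum_{k\ge n}K_{g_k}F$ by (2.12), we may take $\eta_n=C\sup_{k\ge n}\epsilon_k$. $\Box$

**Lemma 2.3.** *The operator $L$ is essentially self-adjoint on smooth functions in each of the following cases.*

*(a) $\mu=h\sigma$ with $h>0$ on $[-2,2]$, and either $h$ satisfies (2.10) or $h=\sum a_pe_p$ with $\sum|a_p|<\infty$.*

*(b) $\mu$ is a finite measure with density $\rho\in C_c^\infty(\mathbb R)$.*

*If $h$ is a positive polynomial and $f$ is smooth, then $t\mapsto P_tf$ is a smooth curve in $C^\infty[-2,2]$.*

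**Proof.** (a) On polynomials, $-2L=hN-2K_h\partial$. For a polynomial $g$, (2.11) shows that $K_g\partial$ is a band matrix with bounded entries. Therefore Lemma 2.2 gives $\|K_h\partial f\|_\sigma\le\eta\|Nf\|_\sigma+C_\eta\|f\|_\sigma$ for every $\eta>0$. So the closure of $L$ from polynomials has domain $D(N)$.

On this domain $hN$ is self-adjoint and nonnegative for the equivalent norm of $L^2(h^{-1}\sigma)$. A Neumann series then shows that $\lambda+hN-2K_h\partial$ is onto for large $\lambda$. As $-L$ is symmetric and nonnegative in $L^2(\mu)$, its closure is self-adjoint.

If $h$ is a polynomial, then $K_h\partial$ and multiplication by $h^{\pm1}$ preserve $D(N^k)=\{f:f(2\cos\theta)\sin\theta\in W^{k,2}(\mathbb T)\}$. By induction $D(L^k)=D(N^k)$. The intersection of these spaces is $C^\infty[-2,2]$, which proves the last assertion.

(b) With $\Lambda=\frac d{dx}H$ we have $Lf=f\Lambda\rho-\Lambda(\rho f)$. Suppose that $u\in L^2(\mu)$ is orthogonal to the range of $\lambda-L$. Then $v=u\rho\in L^2(\mathbb R)$ solves $\lambda v-v\Lambda\rho+\rho\Lambda v=0$. Mollify this equation and pair it with the mollification $v_\epsilon$. By Friedrichs' lemma applied to $Hv$, we have $(\rho\Lambda v)_\epsilon-\rho\Lambda v_\epsilon\to0$ in $L^2$. The pointwise Córdoba–Córdoba inequality $2v_\epsilon\Lambda v_\epsilon\ge\Lambda(v_\epsilon^2)$ now gives $(\lambda-\frac32\|\Lambda\rho\|_\infty)\int v^2dx\le0$. Thus $v=0$ for large $\lambda$. $\Box$

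## 3 Weak solutions and their chaos expansion

**Definition 3.1.** A *weak solution* of (1.1) consists of:

- a tracial von Neumann algebra $(\mathcal A,\tau)$ with a filtration $(\mathcal A_t)$;
- an adapted free Brownian motion $S$, such that the algebra $\mathcal F_t$ generated by its increments after time $t$ is free from $\mathcal A_t$;
- an adapted, norm continuous, self-adjoint process $X$ satisfying the integral form of (1.1).

*Pathwise uniqueness* means that two solutions with the same filtration, the same $S$ and the same $X_0$ coincide.

We use two results of [1]. The first is the isometry $\|\int_0^tY_s\#dS_s\|_2^2=\int_0^t\|Y_s\|_2^2\,ds$ for $Y_s\in L^2(\mathcal A_s)\otimes L^2(\mathcal A_s)$, where $(a\otimes a')\#dS=a\,dS\,a'$. Such integrals are orthogonal to $\mathcal A_0$. The second is the product rule, with $dS\,a\,dS=\tau(a)\,dt$. Put $b=-\xi/2$ and let $\mu_t$ be the law of $X_t$. For polynomials $f$ the product rule gives
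$$
df(X_t)=\partial f(X_t)\#dS_t+\Big(bf'+\int f[\cdot,\cdot,y]\,\mu_t(dy)\Big)(X_t)\,dt.\tag{3.1}
$$

**Lemma 3.1.** *If $\xi$ is continuous, then (1.1) has a weak solution, and every weak solution satisfies $\mu_t=\mu$ for all $t$.*

**Proof.** Since $b$ vanishes at infinity, there are $b_n\in C_c^\infty$ converging uniformly to $b$. They are operator Lipschitz, so Picard iteration gives strong solutions $X^n$ with drift $b_n$ and the same $X_0$ and $S$. The processes $X^n-S$ are uniformly Lipschitz in operator norm, and the processes $b_n(X^n)$ are equicontinuous on bounded intervals. Hence $(X^n)_n$ defines a weak solution in a tracial ultrapower, filtered by the ultrapowers of the $\mathcal N_t$.

For stationarity we use the modulated energy, as in [11]. A superscript $\eta$ denotes convolution with the Poisson kernel $\Pi_\eta$. Put $\nu_t=\mu_t-\mu$. The trace of (3.1) extends to $f=(z-\cdot)^{-1}$. Taking imaginary parts and using $b^\eta=-H\mu^\eta$, we get
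$$
\partial_t\nu_t^\eta+\partial_x\big(\mu_t^\eta H\nu_t^\eta+R\big)=0,\qquad R=(b\mu_t)^\eta-b^\eta\mu_t^\eta .
$$
Let $J_\eta(t)=\int_0^\infty|\hat\nu_t(k)|^2e^{-2\eta k}\,dk/k$. By Plancherel's theorem and the Cauchy–Schwarz inequality,
$$
J_\eta'=-2\int\big(\mu_t^\eta H\nu_t^\eta+R\big)H\nu_t^\eta\,dx\le\frac12\int\frac{R^2}{\mu_t^\eta}\,dx
\le\frac12\sup_y\int\big(b(y)-b^\eta(x)\big)^2\Pi_\eta(x-y)\,dx .
$$
The right side tends to $0$ with $\eta$, because $b$ is bounded and uniformly continuous. Since $J_\eta(0)=0$ and $J_\eta(t)$ increases as $\eta\downarrow0$, we conclude that $\nu_t=0$. $\Box$

Let $\mu$ be admissible. For a measurable family of forms $0\le D_t\le I$ on $L^2(\mu)$ define
$$
\Psi(D)_t(f)=\int_0^t\big[I\otimes I-(I-D_s)\otimes(I-D_s)\big](\partial P_{t-s}f)\,ds .
$$
The map $\Psi$ is order preserving, and $0\le\Psi(D)\le I$ by (2.1). Thus the iterates $D^0=I$, $D^{k+1}=\Psi(D^k)$ decrease to a limit $D^\infty$. Since $\partial f$ is symmetric,
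$$
\big[I\otimes I-(I-D)\otimes(I-D)\big](\partial f)=2\int D(f[\cdot,z])\,\mu(dz)-(D\otimes D)(\partial f).\tag{3.2}
$$

**Theorem 3.1.** *Let $\mu$ be admissible. Every weak solution satisfies*
$$
\|f(X_t)-E_{\mathcal N_t}f(X_t)\|_2^2=D^\infty_t(f),\qquad f\in L^2(\mu).\tag{3.3}
$$
*If $D_t^\infty({\rm id})=0$ for all $t$, then (1.1) has a pathwise unique strong solution. Otherwise it has no strong solution, and pathwise uniqueness fails.*

**Proof.** By Lemma 3.1, (3.1) becomes $df(X_t)=\partial f(X_t)\#dS_t+Lf(X_t)\,dt$. This extends to smooth $f$ by $C^2$ approximation, and to $D(L)$ by admissibility. Apply it to $s\mapsto P_{t-s}f$ and then use (2.1) and density. We obtain
$$
f(X_t)=P_tf(X_0)+\int_0^t(\partial P_{t-s}f)(X_s)\#dS_s,\qquad f\in L^2(\mu).\tag{3.4}
$$

Let $\mathcal H_t^0=\{0\}$. Let $\mathcal H_t^{k+1}$ be the orthogonal sum of $L^2(W^*(X_0))$ and the space of integrals $\int_0^tY_s\#dS_s$ with $Y_s\in\mathcal H_s^k\otimes\mathcal H_s^k$. These are closed subspaces of $L^2(\mathcal N_t)$, increasing in $k$ and $t$. By the product rule and induction on $k$, every word $a_0S_{t_1}a_1\cdots S_{t_k}a_k$ with $a_i\in W^*(X_0)$ and $t_i\le t$ lies in $\mathcal H_t^{k+1}$. So $\bigcup_k\mathcal H_t^k$ is dense in $L^2(\mathcal N_t)$.

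Let $\pi_t^k$ be the projection onto $\mathcal H^k_t$. By (3.4) and the isometry,
$$
\pi_t^{k+1}f(X_t)=P_tf(X_0)+\int_0^t(\pi_s^k\otimes\pi_s^k)\big[(\partial P_{t-s}f)(X_s)\big]\#dS_s .\tag{3.5}
$$
Hence the forms $T_t^k(f)=\|\pi_t^kf(X_t)\|_2^2$ satisfy $T^0=0$ and
$$
T_t^{k+1}(f)=\|P_tf\|^2+\int_0^t(T_s^k\otimes T_s^k)(\partial P_{t-s}f)\,ds.\tag{3.6}
$$
By (2.1), $T^k=I-D^k$. Letting $k\to\infty$ proves (3.3).

By induction in (3.5), $\pi_t^kf(X_t)$ depends only on $X_0$ and $S$. Together with Lemma 3.1, this proves the first alternative.

In the second alternative, (3.3) excludes strong solutions. Let $\mathcal N=W^*(X_0,S)=\mathcal N_t*\mathcal F_t$. Take two copies $X,X'$ of a weak solution in the amalgamated free product $\mathcal A*_{\mathcal N}\mathcal A'$. Since
$$
(\mathcal A_t*\mathcal F_t)*_{\mathcal N_t*\mathcal F_t}(\mathcal A_t'*\mathcal F_t)=(\mathcal A_t*_{\mathcal N_t}\mathcal A_t')*\mathcal F_t ,
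$$
both are solutions for the joint filtration. They satisfy $\|X_t-X_t'\|_2^2=2D_t^\infty({\rm id})$. $\Box$

## 4 Strong solutions for nondegenerate densities

**Theorem 4.1.** *Let $\mu=h\sigma$, where $h>0$ on $[-2,2]$ satisfies (2.10), and suppose that $\xi$ is continuous. Then (1.1) has a pathwise unique strong solution.*

**Proof.** By Lemma 2.3, $\mu$ is admissible. Let $h_n$ be as in Lemma 2.2, with $n$ so large that $h_n\ge\frac12\min h$. The measures $\mu_n=h_n\sigma$ are admissible, and by (2.7) their conjugate variables are polynomials on $[-2,2]$. An index $n$ marks the objects attached to $\mu_n$.

*Step 1. A uniform bound for the form.* Let $F$ be a symmetric polynomial. By (2.8) and Lemma 2.2,
$$
\|\partial_n^*F\|_\sigma\le C\|F\|_V,\qquad\|\partial_n^*F-\partial_m^*F\|_\sigma\le C(\eta_n+\eta_m)\|F\|_V .
$$
Formula (2.3) therefore gives $|\mathfrak m_n(F)-\mathfrak m_m(F)|\le C(\eta_n+\eta_m)\|F\|_V^2$. On the other hand, the definition (2.2) gives $\mathfrak m_m(F)\le-2c\|F\|_V^2+C_m\|F\|_\sigma^2$, with $c$ independent of $m$. Fixing a large $m$, we find $\lambda>0$ such that for all large $n$
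$$
\lambda\|F\|_n^2-\mathfrak m_n(F)\ge c\|F\|_V^2 .\tag{4.1}
$$
By density, (4.1) holds for all symmetric $F\in V$.

*Step 2. A Lyapunov form.* In this step we work with $\mu_n$ and omit the index. By the Lax–Milgram theorem there is a symmetric $w\in V$ with
$$
\lambda\langle w,F\rangle-\mathfrak m(w,F)=\langle1,F\rangle\qquad\text{for all symmetric }F\in V,
$$
and $\|w\|_V\le C$ uniformly in $n$. Testing with the negative part of $w$ shows that $w\ge0$. By (2.4), $\mathcal GQ_w=\lambda Q_w-\mathcal E$ on smooth functions.

Let $f$ be smooth and put $f_s=P_{t-s}f$, which is smooth by Lemma 2.3. Then
$$
\frac d{ds}\big[e^{\lambda s}Q_w(f_s)\big]=e^{\lambda s}\Big[\mathcal E(f_s)+2\int Q_w(f_s[\cdot,z])\,\mu(dz)\Big].
$$
Since $D_t^1(f)=\int_0^t\mathcal E(f_s)\,ds$, (3.2) shows that $\Sigma^k=D^1+\dots+D^k$ satisfies
$$
\Sigma_t^{k+1}(f)\le\int_0^t\Big[\mathcal E(f_s)+2\int\Sigma_s^k(f_s[\cdot,z])\,\mu(dz)\Big]ds .
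$$
Starting from $\Sigma^0=0$, induction gives $\Sigma_t^k\le e^{\lambda t}Q_w$ on smooth functions. The $D^k$ decrease and $Q_w({\rm id})=\langle w,1\rangle$. Restoring the index, we get
$$
D_t^{k,n}({\rm id})\le Ce^{\lambda t}/k\qquad\text{uniformly in }n.\tag{4.2}
$$

*Step 3. The limit $n\to\infty$.* Let $f$ be a polynomial, $u=P_sf$ and $v=P^n_sf-u$. Then
$$
\tfrac12\tfrac d{ds}\|v\|_n^2+\tfrac12\mathcal E_n(v)=\langle u',v\rangle-\langle u',v\rangle_n+\tfrac12(\mathcal E-\mathcal E_n)(u,v).
$$
Here $\mathcal E_n$ is the form $\mathcal E$ for $\mu_n$. Since $\|u'\|\le\|Lf\|$ and $\mathcal E(u)\le\mathcal E(f)$, the right side is at most $C_f\eta_n(\|v\|_n+\mathcal E_n(v)^{1/2})$. Hence $P_t^nf\to P_tf$ in $L^2(\sigma)$, and $\partial P^n_sf\to\partial P_sf$ in $L^2([0,t];L^2(\sigma\otimes\sigma))$. By (2.1), both limits extend to all $f\in L^2(\sigma)$.

Regard the $T_s^{k,n}$ as uniformly bounded bilinear forms on $L^2(\sigma)$. If such forms converge pointwise, so do their tensor squares. Thus (3.6), dominated convergence and induction on $k$ give $T_t^{k,n}\to T_t^k$ pointwise. So (4.2) holds for $\mu$, and $D_t^\infty({\rm id})=0$. Theorem 3.1 completes the proof. $\Box$

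**Example 4.1.** Let $\gamma>3/2$ and $h=1+c\sum_{k\ge2}k^{-\gamma}e_{2^k}$ with $c$ small. Then $h$ has modulus $C(\log\frac1r)^{1-\gamma}$, and $\xi$ is continuous by (2.7). So Theorem 4.1 applies. On the support,
$$
\xi=x-4c\sin\theta\sum_{k\ge2}k^{-\gamma}\sin2^k\theta ,
$$
which is not Hölder continuous on any subinterval.

## 5 Equations without strong solutions

Both counterexamples rest on the following lemma.

**Lemma 5.1.** *Let $\mu$ be admissible, $\frac12\ge\delta_n\downarrow0$ and $0<\lambda_n\le1/\delta_n$. Let $0\le w_n\le1$ be symmetric functions vanishing for $|x-y|<\delta_n$. Suppose that*
$$
\mathcal GQ_{w_n}\ge\lambda_nQ_{w_n}+\delta_n{\rm Var}\ \text{ on smooth functions},\qquad\sum_n\frac{\log(1/\delta_{n+1})}{\lambda_n}<\infty.\tag{5.1}
$$
*Then for every $t>0$ there is $c(t)>0$ with $D_t^\infty\ge c(t){\rm Var}$. In particular, (1.1) has no strong solution and pathwise uniqueness fails.*

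**Proof.** The map $f\mapsto\int f[x,\cdot]\mu(dx)=\frac12\xi f-H(f\mu)$ is bounded on $L^2(\mu)$ and annihilates constants. Hence, for some $M\ge1$,
$$
\mathcal G{\rm Var}(f)=\mathcal E(f)-2\Big\|\int f[x,\cdot]\mu(dx)\Big\|^2\ge\mathcal E(f)-M\,{\rm Var}(f).\tag{5.2}
$$
Put
$$
R_n=\frac{\delta_n^2}3\Big(Q_{w_n}+\frac{\delta_n}{M+\lambda_n}{\rm Var}\Big),\qquad\beta_n=\frac{\delta_n^4}{3(M+1)} .
$$
Since $Q_{w_n}\le2\delta_n^{-2}{\rm Var}$, (5.1) and (5.2) give
$$
\beta_n{\rm Var}\le R_n\le{\rm Var},\qquad\mathcal GR_n\ge\lambda_nR_n+\beta_n\mathcal E.\tag{5.3}
$$
By admissibility, (5.2) and (5.3) hold on all of $D(L)$.

Let $t_n=\sum_{j\ge n}\lambda_j^{-1}\log(\beta_j/\beta_{j+1}^2)$. By (5.1), these times are finite and decrease to $0$. Define
$$
B_s=\beta_{n+1}^2e^{\lambda_n(s-t_{n+1})}R_n\quad(t_{n+1}\le s<t_n),\qquad B_s=\beta_1^2e^{-M(s-t_1)}{\rm Var}\quad(s\ge t_1).
$$
Then $0\le B_s\le I$, and $B_s\to0$ in norm as $s\to0$. All jumps of $B$ are downward, because $B_{t_n-}=\beta_nR_n\ge\beta_n^2{\rm Var}\ge B_{t_n}$.

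On $[t_{n+1},t_n)$ we have $B_s=\alpha R_n$ with $\alpha\le\beta_n$. So $(B_s\otimes B_s)(\partial f)\le\alpha\beta_n\mathcal E(f)$, and (5.3) yields
$$
\dot B_s(f)\le\mathcal GB_s(f)-(B_s\otimes B_s)(\partial f).
$$
By (5.2), this also holds for $s>t_1$. Now take $f\in D(L)$, differentiate $B_s(P_{t-s}f)$ in $s$, and integrate over $(0,t]$. By (3.2) we obtain $B_t(f)\le\Psi(B)_t(f)$, and this extends to all $f$ by density. Since $B\le I=D^0$ and $\Psi$ preserves order, $B\le D^k$ for all $k$. Hence $B\le D^\infty$, and Theorem 3.1 gives the last assertion. $\Box$

**Theorem 5.1.** *Let $\omega$ be a modulus.*

*(i) If $\int_{0+}dr/\omega(r)=\infty$ and $\xi$ has modulus $C\omega$, then (1.1) has a pathwise unique strong solution.*

*(ii) If $\int_{0+}dr/\omega(r)<\infty$, there is an admissible $\mu$ such that $\xi$ has modulus $C\omega$ on $\mathbb R$, (1.1) has no strong solution, and pathwise uniqueness fails.*

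**Proof.** (i) This is Osgood's argument. For self-adjoint $X,Y$, the formula $\int f(x)g(y)\,d\pi=\tau(f(X)g(Y))$ defines a probability measure $\pi$ on $\mathbb R^2$. It satisfies $\|f(X)-f(Y)\|_2^2=\int(f(x)-f(y))^2d\pi$. Concavity gives $\omega(s)\le(1+s/r)\omega(r)$. Taking $r=\|X-Y\|_2$, we get $\|\xi(X)-\xi(Y)\|_2\le2C\omega(\|X-Y\|_2)$. Osgood's lemma now gives pathwise uniqueness. It also shows that the strong solutions $X^n$ in the proof of Lemma 3.1 converge in $L^2$, and their limit is a strong solution.

(ii) *The measure.* The ratio $\omega(r)/r$ is nonincreasing and unbounded. So $s_n=\max\{r\le1:\omega(r)\ge2^nr\}$ is positive. On $(s_{n+1},s_n)$ we have $\omega(r)<2^{n+1}r$. Hence $\sum2^{-n}\log(s_n/s_{n+1})<\infty$, and the numbers $r_n=8^{-n-1}s_n$ satisfy
$$
\sum_n2^{-n}\log(1/r_n)<\infty.\tag{5.4}
$$

For $n\ge1$, *group $n$* consists of the three intervals
$$
I_n^j=2^{-n}+2jr_n+[0,r_n],\qquad j=0,1,2.
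$$
On each of them put a rescaled copy of a fixed nonnegative $C_c^\infty$ bump, with mass $m_n=2^nr_n^2$. Group $0$ is the interval $[1,2]$, carrying a smooth bump with the remaining mass. This defines $\mu$. Group $n$ is at distance at least $2^{-n-2}$ from all other groups.

For $r=|x-x'|\le1$, scaling gives
$$
|\xi(x)-\xi(x')|\le Cr+C\sum_n2^n\min(r,r_n).
$$
The terms with $r_n\ge r$ increase geometrically, and each is at most $\omega(r)$. The other terms decrease geometrically, and each is at most $\omega(r_n)\le\omega(r)$. So $\xi$ has modulus $C\omega$.

Consider smooth functions that vanish on all but finitely many groups. On them, $L$ is the direct sum of the operators of the individual groups, plus the operator of jumps between different groups. The direct sum is essentially self-adjoint by Lemma 2.3(b). The total rate of jumps to other groups is at most $16+3\sum m_n4^{n+2}<\infty$, so the second operator is bounded by Schur's test. Thus $\mu$ is admissible.

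*The weights.* Fix $n$ and omit the index. Divide ${\rm supp}\,\mu$ into three parts: $I^0$, $I^1$ and the rest. Let $v(x,z)=1$ if $x$ and $z$ lie in different parts, and $v(x,z)=0$ otherwise. Put $w=r^2v(x,z)/(x-z)^2$. The parts are at mutual distance at least $r$, so $w$ is smooth on the support and $0\le w\le1$. By (2.5),
$$
W(x,z):=\big(L^{(2)}w-\partial\xi\cdot w\big)(x,z)=r^2\int\frac{v(x,y)+v(y,z)-v(x,z)}{(x-y)^2(y-z)^2}\,\mu(dy).
$$
The numerator is nonnegative by the triangle inequality. It is at least $1$ on any part containing neither $x$ nor $z$, and such a part contains one of the intervals $I^j$. Since ${\rm supp}\,\mu\subset[0,2]$, it follows that $W\ge r^2m/16$.

Suppose that $v(x,z)=1$. By symmetry we may assume $x\in I^0\cup I^1$. For $y$ in the interval $I^j$ just found, $|x-y|\le5r$ and $|y-z|\le6|x-z|$. Hence $W\ge mw/(900r^2)=2^nw/900$.

By (2.4), $\mathcal GQ_w(f)=\langle W,(\partial f)^2\rangle$. Average the two lower bounds for $W$ and use $\mathcal E\ge\frac12{\rm Var}$. This gives the first condition in (5.1) with $\lambda_n=2^n/1800$ and $\delta_n=r_n^4/64$. The second condition follows from (5.4), so Lemma 5.1 applies. $\Box$

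The support in this example has infinitely many gaps. At the endpoint of Theorem 4.1 no gap is needed.

**Theorem 5.2.** *There is an admissible $\mu=h\sigma$ with $\frac12\le h\le\frac32$ such that $h$ and $\xi$ have modulus $C(\log\frac1r)^{-1/2}$ near $r=0$, (1.1) has no strong solution, and pathwise uniqueness fails.*

**Proof.** We choose a large constant $A$, and then a large integer $\ell_1$ depending on $A$. In the estimates below, $c$ and $C$ are absolute constants. Put
$$
\ell_{k+1}=\ell_k^{10},\qquad p_k=4^{\ell_k},\qquad\varepsilon_k=A\ell_k^{-1/2},\qquad h=1+\sum_k\varepsilon_ke_{p_k}.
$$
The sum $\kappa=\sum\varepsilon_k$ is as small as we wish. By (2.7), $\xi=2\,{\rm Re}\,\big(G+\sum\varepsilon_k(G^{p_k+1}-G^{p_k-1})\big)$ on $\mathbb R$. In particular,
$$
\xi=x-4\sin\theta\sum_k\varepsilon_k\sin p_k\theta\qquad\text{on }[-2,2].\tag{5.5}
$$
Over a distance $r$, both $h$ and $\xi$ vary by at most $C\sqrt r+C\sum\varepsilon_k\min(1,p_k\sqrt r)$. Splitting the sum at $p_k=r^{-1/4}$ gives the stated modulus. By Lemma 2.3(a), $\mu$ is admissible.

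Fix $k$ and write $\ell,p,\varepsilon$ for $\ell_k,p_k,\varepsilon_k$. Let $\lambda=2^\ell$ and $h_k=1+\sum_{i\le k}\varepsilon_ie_{p_i}$. Let $\partial_k^*$, $\xi_k$ and $\mathfrak m_k$ refer to the measure $h_k\sigma$.

*Step 1. An unstable state.* We add a corrector of Zvonkin type to a logarithmic profile along the diagonal. With $j$ ranging over $\lambda\le j<p/4$, put
$$
\Phi=\sum_j\frac{U_j\otimes U_j}j,\qquad a=2\varepsilon\sum_j\frac1j,\qquad Z=\frac a{p-1}\,\partial U_{p-1},\qquad\varphi=\Phi+Z .
$$
Then
$$
cA\sqrt\ell\le a\le CA\sqrt\ell,\qquad\|\Phi\|_V^2\le C\ell,\qquad\|Z\|_V=a,\qquad\|\varphi\|_\sigma^2\le C/\lambda .
$$
By (2.9), the lower frequencies $p_i\le\lambda$ do not act on $\Phi$, and
$$
2K_{h_k}\Phi=aU_{p-1}-2\varepsilon\sum_jj^{-1}U_{p-3-2j}.
$$
Since $\partial_\sigma^*Z=aU_{p-1}$, the leading terms in (2.8) cancel:
$$
\partial_k^*\varphi=h_k\sum_j\frac{U_{2j+1}}j+(h_k-1)aU_{p-1}+2\varepsilon\sum_j\frac{U_{p-3-2j}}j-2K_{h_k}Z .
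$$
By Lemma 2.2(i), $\|\partial_k^*\varphi\|_\sigma\le C(1+\kappa a)$. Moreover $\partial_1Z=\partial_2Z$, so $\|\partial_1\varphi-\partial_2\varphi\|_\sigma^2\le C\ell$. For $A$ large and $\kappa$ small, (2.3) gives
$$
\mathfrak m_k(\varphi)\ge ca^2-C\ell-C\kappa^2a^2\ge\tfrac c2a^2.\tag{5.6}
$$

*Step 2. Removing the diagonal and restoring the higher frequencies.* Write $x=2\cos\theta$ and $y=2\cos\theta'$. We have
$$
|x-y|\ge\tfrac2\pi(\sin\theta+\sin\theta')|\theta-\theta'|,\qquad|x-y|\ge c|\theta-\theta'|^2.\tag{5.7}
$$
The bounds $|U_j|\le\min(j+1,1/\sin\theta)$ and Markov's inequality give
$$
\varphi^2\,d\sigma\,d\sigma\le C\ell^2d\theta\,d\theta',\qquad|\varphi|+|\nabla\varphi|\le Cp^5,\qquad|\partial\xi_k|\le Cp^2.\tag{5.8}
$$

Let $\zeta=p^{-20}$. Let $\chi_0(s)$ equal $0$ for $|s|\le\zeta^2$, equal $1$ for $|s|\ge\zeta$, and be affine in $\log|s|$ in between. It is the trace of a radial function on the plane with Dirichlet integral $2\pi/\log(1/\zeta)$. Therefore $\iint\chi_0[s,s']^2ds\,ds'\le C/\ell$.

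Put $\chi=\chi_0(\theta-\theta')$ and $u=\chi\varphi$. The increment of $(1-\chi)\varphi$ between $(z,y)$ and $(x,y)$ equals
$$
\varphi(x,y)\big(\chi(z,y)-\chi(x,y)\big)+\big(1-\chi(z,y)\big)\big(\varphi(x,y)-\varphi(z,y)\big).
$$
For $z=2\cos\theta''$, (5.7) gives $\sigma(dz)/(x-z)^2\le C\,d\theta''/(\theta-\theta'')^2$. Together with (5.8), this yields
$$
\|(1-\chi)\varphi\|_V^2\le C\ell^2\cdot\ell^{-1}+Cp^{10}\zeta\le C\ell .
$$
The cutoff changes the potential term of $\mathfrak m_k$ by at most $Cp^{12}\zeta\le C$. For $A$ large, it follows from (5.6) that
$$
\|u\|_V\le Ca,\qquad\mathfrak m_k(u)\ge\mathfrak m_k(\varphi)-C(a\sqrt\ell+\ell)\ge ca^2 .
$$

By (5.5) and (5.7),
$$
|\partial\xi|\le\frac C{|\theta-\theta'|},\qquad|\partial(\xi-\xi_k)|\le\frac{C\varepsilon_{k+1}}{|\theta-\theta'|}.
$$
Also $|h-h_k|\le C\varepsilon_{k+1}$, and (5.8) gives $\iint u^2|\theta-\theta'|^{-1}d\sigma\,d\sigma\le C\ell^3$. Since $\varepsilon_{k+1}=A\ell^{-5}$,
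$$
|\mathfrak m(u)-\mathfrak m_k(u)|\le C\varepsilon_{k+1}(a^2+\ell^3)\le1 .
$$
Recalling that $\|u\|^2\le C/\lambda$, we obtain
$$
\mathfrak m(u)\ge(\lambda+1)\|u\|^2+1.\tag{5.9}
$$

*Step 3. The weight.* For symmetric $w\in V$ put $\bar w(x)=\int w(x,y)\mu(dy)$ and
$$
\mathfrak e(w)=\iiint\big(w(x,y)-w(z,y)\big)^2\Big(\frac1{(x-z)^2}-\frac1{32}\Big)d\mu^{\otimes3}=\tfrac12\mathcal E_2(w)-\tfrac1{16}\|w\|^2+\tfrac1{16}\|\bar w\|^2 .
$$
On $[-2,2]$ the kernel is at least $\frac12(x-z)^{-2}$. Thus $\mathfrak e$ is comparable to $\mathcal E_2$, and it does not increase when $w$ is replaced by $|w|$ or $w_+$.

Let $\Omega=\{|\theta-\theta'|\ge\zeta^2\}$ and $q=-\partial\xi-\lambda-\frac1{16}$, so that $|q|\le C\zeta^{-2}$ on $\Omega$. Maximize
$$
\mathfrak F(w)=\mathfrak m(w)-\lambda\|w\|^2-\tfrac1{16}\|\bar w\|^2=-\mathfrak e(w)+\langle qw,w\rangle
$$
over symmetric $w\in V$ with $0\le w\le1_\Omega$. A maximizer $w$ exists because $V$ embeds compactly in $L^2$. Comparing with $|u|/\|u\|_\infty$ and using (5.8) and (5.9), we get $cp^{-10}\le\mathfrak F(w)\le C\zeta^{-2}\langle w,1\rangle$. Hence $\langle w,1\rangle\ge cp^{-50}$.

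Let $f$ be smooth and $\psi=(\partial f)^2$. For $s>0$ the function $(w-s\psi)_+$ is a competitor, so
$$
0\ge\mathfrak F((w-s\psi)_+)-\mathfrak F(w)\ge2s\big(\mathfrak e(w,\psi)-\langle qw,\psi\rangle\big)-O(s^2).
$$
Letting $s\to0$ gives $\mathfrak m(w,\psi)\ge\lambda\langle w,\psi\rangle+\frac1{16}\langle\bar w,\bar\psi\rangle$. Now $\bar\psi\ge\frac1{16}{\rm Var}(f)$ everywhere on $[-2,2]$. So by (2.4),
$$
\mathcal GQ_w\ge\lambda Q_w+cp^{-50}\,{\rm Var}.
$$
By (5.7), $w$ vanishes for $|x-y|<cp^{-80}$. We may therefore take $\lambda_k=2^{\ell_k}$ and $\delta_k=p_k^{-100}$ in Lemma 5.1. The series in (5.1) is $C\sum\ell_k^{10}2^{-\ell_k}<\infty$. $\Box$

**Remark 5.1.** The counterexamples persist in any number of variables. Let $X^1_0$ have the law in Theorem 5.1(ii), and let $X_0^2,\dots,X_0^n$ be standard semicircular variables, all $n$ variables being free. The conjugate variables are $\xi(X_0^1),X_0^2,\dots,X_0^n$ [15], so they are bounded. The first equation of the Langevin system is (1.1). Add the other initial values and noises to the spaces $\mathcal H^k_t$. This leaves (3.5) unchanged, because integrals against different noises are orthogonal. Hence for $t>0$ the variable $X_t^1$ is not in the algebra generated by all the initial values and noises.

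## 6 Conclusions

Finite free Fisher information does not imply that the stationary free Langevin equation has a strong solution. Neither does a conjugate variable that is Hölder continuous of every order below one. In one variable, the Lipschitz hypothesis of [4] can be weakened to an Osgood modulus and to no other modulus. The route to free entropy dimension through strong solutions of (1.1) therefore cannot cover all tuples with bounded conjugate variables. Our examples do not contradict the expected equality of the entropy dimensions.

For densities that are positive continuous multiples of the semicircle density, free noise does regularize. The threshold is then the modulus $(\log\frac1r)^{-1/2}$ for the multiplier. Theorem 4.1 concerns one variable started from its invariant law. Extensions to other initial laws and to several variables are not addressed here.
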